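\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The fifth order differential equations for the GOE and GSE densities by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte and Forrester showed that the eigenvalue density and the resolvent of the Gaussian $\beta$ ensemble satisfy
fifth order linear differential equations at $\beta=1$ and $4$. A short proof is given here, starting from the
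joint density of the eigenvalues. One integration by parts formula shows that the harmonic oscillator operator
maps the $\beta=1$ density to a Gaussian times the mean square of a characteristic polynomial. The same formula
gives a third order equation for this product. The case $\beta=4$ follows on integrating out every second
eigenvalue. No orthogonal polynomials, Pfaffians, duality formulas or $5\times5$ systems are needed.
\end{abstract}

\maketitle

\section{Introduction}

For the three classical Gaussian ensembles the mean eigenvalue density obeys a linear differential equation
whose order does not grow with the size of the matrix. These equations encode the recurrences of Harer and Zagier
\cite{HZ} and Ledoux \cite{Le} for the numbers of maps with one face, and they give access to the large $N$
expansions of the density, both globally \cite{HT,WF} and at the edge of the spectrum \cite{FRS}.

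With $\kappa=\beta/2$ and a coupling constant $g>0$, the Gaussian $\beta$ ensemble has eigenvalue probability
density function (PDF) proportional to
\begin{equation}\label{pdf}
 \prod_{l=1}^N e^{-N\kappa\lambda_l^2/(2g)}\prod_{1\le j<k\le N}|\lambda_k-\lambda_j|^{2\kappa}.
\end{equation}
The values $\kappa=\frac12,1,2$ give the GOE, GUE and GSE. Let $\rho_{(1)}$ be the eigenvalue density, an even
function of total mass $N$, and let $m_{2p}=m_{2p}(N,\kappa)$ be its moments in the case $g=N$. The resolvent is
\begin{equation}\label{res}
 W_1(x):=\int_{-\infty}^\infty\frac{\rho_{(1)}(\lambda)}{x-\lambda}\,d\lambda
 \;\sim\;\sum_{p\ge0}\Big(\frac gN\Big)^p\frac{m_{2p}}{x^{2p+1}},\qquad x\notin\mathbb R,
\end{equation}
where the expansion holds as $x\to\infty$ in closed sectors avoiding the real axis.

For the GUE the equations for $\rho_{(1)}$ and $W_1$ are of third order \cite{LM,GT,HT}. For the GOE and GSE they
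are of fifth order, and are due to Witte and Forrester \cite[\S4.2, \S4.3]{WF}. They are restated as Theorems
\ref{GOE} and \ref{GSE} below, and our purpose is to prove them simply. The general $\beta$ expansions also
computed in \cite{WF} are not our concern.

Several derivations are available. That of \cite{WF} begins with the Hermite polynomial formulas for the density
supplied by the theory of skew orthogonal polynomials \cite{AFNM}. It differentiates them five times and inverts a
$5\times5$ matrix, once for each ensemble. Formulas of the same kind are the starting point for Ledoux \cite{Le}, who
obtained an equivalent equation for the Laplace transform, and for Naprienko \cite{Na}, who obtained third order
equations with the GUE density as a source term. Rahman and Forrester \cite{RF} use a duality for Selberg
correlation integrals, reduce a $5\times5$ differential system to a scalar equation at $\beta=4$, and reach $\beta=1$
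by a second duality. The equivalent moment recurrence has also been deduced from a bijective enumeration of maps
\cite{Be} and from the BKP equation \cite{BCD}.

We work directly with \eqref{pdf}. Write $\partial=d/dx$ and
\begin{equation}\label{HT}
 \cH_a:=4\partial^2-(x^2-a),\qquad \cT_a:=\partial^3-(x^2-a)\partial+3x .
\end{equation}
Let $P$ be the characteristic polynomial, and let $\av{\cdot}_n$ be the average with $n$ eigenvalues. The GOE density
with $g=N$ is proportional to $e^{-x^2/4}\av{|P(x)|}_{N-1}$. Without the absolute value this function would be
annihilated by $\cH_{4N-2}$. With it there is a boundary term, coming from a second eigenvalue placed at $x$, and this
second eigenvalue turns $|P|$ into $P^2$:
\begin{equation}\label{idea}
 \cH_{4N-2}\,\rho_{(1)}(x)\;\propto\; e^{-x^2/2}\av{P(x)^2}_{N-2}.
\end{equation}
The right-hand side is annihilated by $\cT_{4N-2}$, by the same short computation that gives the GUE equation.
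The fifth order operator is thus the product $\cT_{4N-2}\cH_{4N-2}$.

Some of the ingredients are known. The factorisation, written in Laplace variables, appears in the statement of
Ledoux's equation in \cite[\S4.2]{WF}. The left-hand side of Naprienko's equation is the derivative of that of
\eqref{idea}, and he observed that the GSE equation is the GOE equation with $2N+1$ eigenvalues. Our integration by
parts is of the type introduced by Aomoto \cite{Ao}, and \eqref{xy} below is a Gaussian case of the equations of
Kaneko \cite{Ka} for averaged products of characteristic polynomials. Lemma \ref{dec} is due to Forrester and Rains
\cite{FR}, following Mehta and Dyson \cite{MD} in the circular case. The average $\av{P^2}$ has also occurred
in the geometry of symmetric matrices with a repeated eigenvalue \cite{BKL}. What we add is the direct
derivation of \eqref{idea}, which removes the need to evaluate the density at all. Everything that is used is
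proved below.

In \S\ref{S2} we give the integration by parts formula and apply it to $P^2$ and to $|P|$. The routine passage from the
density to the resolvent and the moments is made in \S\ref{S3}. The three ensembles are treated in turn in
\S\ref{S4}, and the low order moments are listed in the Appendix.

\section{A loop equation for the characteristic polynomial}\label{S2}

For $n\ge0$ put
\[
 \mu_n:=\prod_{l=1}^ne^{-\kappa\lambda_l^2/2}\prod_{1\le j<k\le n}|\lambda_k-\lambda_j|^{2\kappa},
 \qquad Z_n:=\int_{\mathbb R^n}\mu_n\,d\lambda,\qquad Z_0:=1,
\]
and let $\av{\cdot}_n$ be the average with respect to $\mu_n/Z_n$. Thus $\mu_N$ is \eqref{pdf} with $g=N$. Define
\[
 P(x):=\prod_{j=1}^n(x-\lambda_j),\qquad P_j(x):=\frac{P(x)}{x-\lambda_j},\qquad R(x):=P''(x)-xP'(x)+nP(x).
\]
Primes refer to $x$, and $\partial_j=\partial/\partial\lambda_j$. Setting one variable of $\mu_N$ equal to $x$ shows that,
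for $g=N$,
\begin{equation}\label{rho}
 \rho_{(1)}(x)=\frac{NZ_{N-1}}{Z_N}\,e^{-\kappa x^2/2}\av{|P(x)|^{2\kappa}}_{N-1}.
\end{equation}

\begin{lemma}\label{loop}
Wherever the $\lambda_j$ are distinct,
\begin{equation}\label{div}
 \sum_{j=1}^n\partial_j\big(P_j(x)\mu_n\big)=\kappa R(x)\mu_n .
\end{equation}
Consequently, for every polynomial $F$ in $\lambda_1,\dots,\lambda_n$,
\begin{equation}\label{ibp}
 \kappa\av{F\,R(x)}_n=-\sum_{j=1}^n\av{P_j(x)\,\partial_jF}_n .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_jP_j=0$ and $\partial_j\log\mu_n=-\kappa\lambda_j+2\kappa\sum_{k\ne j}(\lambda_j-\lambda_k)^{-1}$.
So \eqref{div} follows from $\sum_j\lambda_jP_j=xP'-nP$ and
\[
 \sum_{j\ne k}\frac{2P_j}{\lambda_j-\lambda_k}=\sum_{j\ne k}\frac{P_j-P_k}{\lambda_j-\lambda_k}
 =\sum_{j\ne k}\frac{P}{(x-\lambda_j)(x-\lambda_k)}=P''.
\]
The weight $\mu_n$ is absolutely continuous in each variable and decays like a Gaussian, and its first derivatives are
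integrable against polynomials. We may therefore multiply \eqref{div} by $F$ and integrate by parts, which
gives \eqref{ibp}.
\end{proof}

We will also need $m_2$. Integrating
$\sum_j\partial_j(\lambda_j\mu_N)=\big(N+\kappa N(N-1)-\kappa\sum_j\lambda_j^2\big)\mu_N$ gives
\begin{equation}\label{m2}
 m_2=N(N-1)+N/\kappa .
\end{equation}

\subsection{The square of the characteristic polynomial}

\begin{proposition}\label{square}
For all $\kappa>0$ and $n\ge0$, the function $\sigma_n(x):=e^{-x^2/2}\av{P(x)^2}_n$ satisfies
\begin{equation}\label{third}
 \sigma_n'''+\Big(4n+2+\frac2\kappa-x^2\Big)\sigma_n'+\Big(\frac2\kappa-1\Big)x\sigma_n=0 .
\end{equation}
\end{proposition}

\begin{proof}
Taking $F=P(y)$ in \eqref{ibp} gives
\begin{equation}\label{xy}
 \kappa\av{P(y)R(x)}_n=\sum_j\av{P_j(x)P_j(y)}_n .
\end{equation}
Put $A=\av{P^2}_n$ and $B=\sum_j\av{P_j^2}_n=\av{(P')^2-PP''}_n$, so that $\av{PP''}_n=\frac14A''-\frac12B$.
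At $y=x$, equation \eqref{xy} reads
\begin{equation}\label{AB1}
 A''-2xA'+4nA=(2+4/\kappa)B .
\end{equation}
The right-hand side of \eqref{xy} is symmetric in $x$ and $y$. Applying $\partial_x-\partial_y$ at $y=x$ therefore gives
\begin{equation}\label{AB2}
 0=\av{PR'-P'R}_n=\av{PP'''-P'P''+x\big((P')^2-PP''\big)-PP'}_n=-B'+xB-\tfrac12A'.
\end{equation}
With $\tau=e^{-x^2/2}B$, equations \eqref{AB1} and \eqref{AB2} become
\[
 \sigma_n''+(4n+1-x^2)\sigma_n=(2+4/\kappa)\tau,\qquad \tau'=-\tfrac12(\sigma_n'+x\sigma_n).
\]
Differentiating the first and substituting the second gives \eqref{third}.
\end{proof}

\subsection{The absolute value of the characteristic polynomial}
For any function or distribution $f$, the product rule gives
\begin{equation}\label{conj}
 \cH_{4n+2}\big(e^{-x^2/4}f\big)=4e^{-x^2/4}\,(f''-xf'+nf).
\end{equation}

\begin{proposition}\label{abs}
Let $\kappa=\frac12$ and $g=N$. Then $\rho_{(1)}$ is a Schwartz function, and
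\begin{equation}\label{key}
 \cH_{4N-2}\,\rho_{(1)}=24N(N-1)\frac{Z_{N-2}}{Z_N}\,\sigma_{N-2},
\end{equation}
the right-hand side being zero for $N=1$.
\end{proposition}

\begin{proof}
For $N=1$ we have $\rho_{(1)}\propto e^{-x^2/4}$, and the claim is \eqref{conj} with $f=1$, $n=0$. So let $n=N-1\ge1$ and
$f=\av{|P|}_n$. Setting $\lambda_j=x$ in $\mu_n$ gives $e^{-x^2/4}|P_j(x)|$ times the weight $\mu_{n-1}$ of the other
variables. Hence
\begin{equation}\label{C}
 C(x):=\frac1{Z_n}\sum_{j=1}^n\int_{\mathbb R^{n-1}}|P_j(x)|\,\mu_n\big|_{\lambda_j=x}\prod_{k\ne j}d\lambda_k
 =\frac{nZ_{n-1}}{Z_n}\,e^{-x^2/4}\av{P(x)^2}_{n-1}.
\end{equation}

Multiply \eqref{div} by $\sgn P(x)=\sgn(x-\lambda_j)\sgn P_j(x)$ and integrate. In the $j$th term we integrate first
over $\lambda_j$, on which $P_j$ does not depend:
\[
 \int_{-\infty}^\infty\sgn(x-\lambda_j)\,\partial_j\big(|P_j(x)|\mu_n\big)\,d\lambda_j
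 =2|P_j(x)|\,\mu_n\big|_{\lambda_j=x}.
\]
Since $\kappa=\frac12$, it follows that $\av{R\sgn P}_n=4C$.

Next, for distinct $\lambda_j$ and in the sense of distributions in $x$,
\[
 |P|'=P'\sgn P,\qquad |P|''=P''\sgn P+2\sum_j|P_j(\lambda_j)|\,\delta(x-\lambda_j).
\]
Pair these with a test function and average. By Fubini's theorem the delta functions contribute $2C$, so
\begin{equation}\label{six}
 f''-xf'+nf=\av{R\sgn P}_n+2C=6C .
\end{equation}
As $C$ is smooth, so is $f$. Both $f$ and $f'=\av{P'\sgn P}_n$ have at most polynomial growth, and by \eqref{six} the same is then
true of all higher derivatives. Thus \eqref{rho} is a Schwartz function. Finally, \eqref{key} is obtained by substituting
\eqref{six} and \eqref{C} in \eqref{conj}.
\end{proof}

\begin{remark}
For $N=2$ the constant can be checked by hand. Here $Z_2=8\sqrt{2\pi}$ and $\sigma_0=e^{-x^2/2}$, so the right-hand side
of \eqref{key} has integral $6$. The left-hand side has integral $6m_0-m_2=12-6$.
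\end{remark}

\section{From the density to the resolvent and the moments}\label{S3}

For a Schwartz function $\phi$ and $x\notin\mathbb R$, write $S\phi(x)=\int\phi(\lambda)(x-\lambda)^{-1}d\lambda$ and
$\phi_k=\int\lambda^k\phi(\lambda)\,d\lambda$. Then
\begin{equation}\label{S}
 S(\phi')=(S\phi)',\qquad S(\lambda\phi)=xS\phi-\phi_0 .
\end{equation}
Iterating the second rule gives $S\phi\sim\sum_k\phi_kx^{-k-1}$ in the sectors specified below \eqref{res}, and by the first
rule this expansion can be differentiated termwise. The two rules also show the following. If $L$ is a
differential operator with polynomial coefficients and $L\phi=0$, then $LS\phi$ is a polynomial. This polynomial can be
read off by applying $L$ to the expansion.

For $\epsilon>0$ put $q=x^2-a\epsilon$ and
\begin{equation}\label{D}
 \cD_{a,\epsilon}:=-4\epsilon^4\partial^5+5\epsilon^2q\,\partial^3-6\epsilon^2x\,\partial^2+(6\epsilon^2-q^2)\,\partial+xq .
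\end{equation}

\begin{lemma}\label{transfer}
Let $\phi$ be an even Schwartz function with $\cT_a\cH_a\phi=0$, and let
$\rho(x)=\epsilon^{-1/2}\phi(\epsilon^{-1/2}x)$. Then
\begin{equation}\label{DW}
 \cD_{a,\epsilon}\,\rho=0,\qquad \cD_{a,\epsilon}\,S\rho=2\phi_0x^2+\epsilon\,(4\phi_2-3a\phi_0).
\end{equation}
Moreover $a,\phi_0,\phi_2$ determine all the moments of $\phi$, through
\begin{align}
 s_{2p}&=8p(2p-1)\phi_{2p-2}+a\phi_{2p}-\phi_{2p+2}, && p\ge0,\label{rec1}\\
 (2p+4)s_{2p}&=(2p-1)\big[as_{2p-2}+(2p-2)(2p-3)s_{2p-4}\big], && p\ge1,\label{rec2}
\end{align}
where $s_{2p}$ denotes the $2p$th moment of $\cH_a\phi$ and terms with a negative index are absent.
\end{lemma}

\begin{proof}
First let $\epsilon=1$. For any smooth $u$,
\[
 \cT_a\cH_au=4u^{(5)}-(qu'''+6xu''+6u')-4qu'''+q(qu'+2xu)+12xu''-3xqu=-\cD_{a,1}u .
\]
Hence $\cD_{a,1}\phi=0$, and $\cD_{a,1}S\phi$ is a polynomial. As $x\to i\infty$ we have
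$\cH_aS\phi=-\phi_0x+(a\phi_0-\phi_2)x^{-1}+O(x^{-3})$. Since $\cT_ax=2x^2+a$ and $\cT_ax^{-1}=4+O(x^{-2})$, the polynomial is
$\phi_0(2x^2+a)-4(a\phi_0-\phi_2)$, as claimed.

For general $\epsilon$, note that $S\rho(x)=\epsilon^{-1/2}S\phi(\epsilon^{-1/2}x)$, and that $\cD_{a,\epsilon}$ maps
$\epsilon^{-1/2}u(\epsilon^{-1/2}x)$ to $\epsilon\,(\cD_{a,1}u)(\epsilon^{-1/2}x)$. This gives \eqref{DW}.
Integrating $\cH_a\phi$ against $x^{2p}$ gives \eqref{rec1}, and integrating $\cT_a(\cH_a\phi)=0$ against $x^{2p-1}$
gives \eqref{rec2}.
\end{proof}

\section{The cases $\beta=1$, $2$ and $4$}\label{S4}

The ensemble \eqref{pdf} is obtained from the case $g=N$ by multiplying each eigenvalue by $\sqrt{g/N}$. In each of the three
cases the density is a Schwartz function, by Proposition \ref{abs} for the GOE and by \eqref{rho} for the GUE and GSE. The
expansion in \eqref{res} therefore holds by \S\ref{S3}.

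\subsection{$\kappa=1$: the GUE}
This case is not needed in what follows, but it comes at no further cost.

\begin{theorem}[\cite{LM,GT,HT}]\label{GUE}
For the GUE, $(g/N)^2W_1'''+(4g-x^2)W_1'+xW_1=2N$, and the density solves the homogeneous equation.
\end{theorem}

\begin{proof}
By scaling we may take $g=N$. Then $\rho_{(1)}\propto\sigma_{N-1}$ by \eqref{rho}, and the homogeneous equation is
\eqref{third}. The operator maps $Nx^{-1}+O(x^{-3})$ to $2N+O(x^{-2})$, which identifies the right-hand side.
\end{proof}

\subsection{$\kappa=1/2$: the GOE}

\begin{theorem}[\cite{WF}, \S4.2]\label{GOE}
For all $N\ge1$ and $g>0$, the GOE resolvent satisfies
\begin{multline}\label{GOEode}
 -4\frac{g^4}{N^4}W_1^{(5)}+5\Big[x^2-(4N-2)\frac gN\Big]\frac{g^2}{N^2}W_1'''-6\frac{g^2}{N^2}xW_1''\\
 +\Big[-x^4+(8N-4)\frac gNx^2+(-16N^2+16N+2)\frac{g^2}{N^2}\Big]W_1'+x\Big[x^2-(4N-2)\frac gN\Big]W_1
 =2N(x^2-4g)+10g .
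\end{multline}
Its behaviour at infinity is \eqref{res}, with the moments \eqref{table}. The density solves the homogeneous equation.
\end{theorem}

\begin{proof}
Let $\phi$ be the density for $g=N$, and let $a=4N-2$. By Proposition \ref{abs}, $\cH_a\phi$ is a multiple of
$\sigma_{N-2}$, or zero if $N=1$. With $\kappa=\frac12$ and $n=N-2$, equation \eqref{third} reads $\cT_a\sigma_{N-2}=0$. Hence
\begin{equation}\label{TH}
 \cT_{4N-2}\cH_{4N-2}\,\phi=0 .
\end{equation}
Now apply Lemma \ref{transfer} with $\epsilon=g/N$. The operator $\cD_{a,\epsilon}$ is the one in \eqref{GOEode}. By
\eqref{m2} we have $\phi_0=N$ and $\phi_2=N^2+N$, so that $\epsilon(4\phi_2-3a\phi_0)=-8Ng+10g$. The moments follow from
\eqref{rec1} and \eqref{rec2}, as set out in the Appendix.
\end{proof}

\begin{remark}
Substituting \eqref{rec1} in \eqref{rec2} gives the five term recurrence of Ledoux \cite{Le}.
\end{remark}

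\subsection{$\kappa=2$: the GSE}
No further differential equation has to be derived, because the GSE sits inside a GOE. We include the short proof of
this fact.

\begin{lemma}[\cite{FR}]\label{dec}
Let $\lambda_1<\dots<\lambda_{2N+1}$ have PDF proportional to $\mu_{2N+1}$ with $\kappa=\frac12$. Then the even labelled
eigenvalues $y_j=\lambda_{2j}$ have PDF proportional to
\begin{equation}\label{even}
 \prod_{l=1}^Ne^{-y_l^2/2}\prod_{1\le j<k\le N}(y_k-y_j)^4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w(x)=e^{-x^2/4}$, and introduce the row vectors $e(x)=(1,x,\dots,x^{2N-1})$ and
$V(x)=\big(\int_{-\infty}^xw,\;w(x)e(x)\big)$. The entries of $V'$ are $w$ times polynomials of exact degrees $0,1,\dots,2N$. By
the Vandermonde formula, the PDF of the ordered eigenvalues is thus proportional to the determinant with rows
$V'(\lambda_1),\dots,V'(\lambda_{2N+1})$.

Integrate $\lambda_{2j-1}$ over $(y_{j-1},y_j)$ for $j=1,\dots,N+1$, where $y_0=-\infty$ and $y_{N+1}=\infty$. The odd
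rows become $V(y_j)-V(y_{j-1})$. Since $V(-\infty)=0$, adding each odd row to the next in succession turns them into
$V(y_j)$. The last row is now $V(\infty)=(2\sqrt\pi,0,\dots,0)$. Expanding along it leaves the $2N\times2N$
determinant with rows $(we)(y_j)$ and $(we)'(y_j)$. This equals $\prod_jw(y_j)^2$ times the confluent Vandermonde determinant with
rows $e(y_j)$ and $e'(y_j)$, which is $\prod_{j<k}(y_k-y_j)^4$.
\end{proof}

\begin{theorem}[\cite{WF}, \S4.3]\label{GSE}
For all $N\ge1$ and $g>0$, the GSE resolvent satisfies
\begin{multline}\label{GSEode}
 -\frac14\frac{g^4}{N^4}W_1^{(5)}+\frac54\Big[x^2-(4N+1)\frac gN\Big]\frac{g^2}{N^2}W_1'''-\frac32\frac{g^2}{N^2}xW_1''\\
 +\Big[-x^4+(8N+2)\frac gNx^2+\big(-16N^2-8N+\tfrac12\big)\frac{g^2}{N^2}\Big]W_1'+x\Big[x^2-(4N+1)\frac gN\Big]W_1
 =2N(x^2-4g)-5g .
\end{multline}
Its behaviour at infinity is \eqref{res}, with the moments \eqref{dual}. The density solves the homogeneous equation.
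\end{theorem}

\begin{proof}
Let $\phi$ be the eigenvalue density of \eqref{even}, and let $a=8N+2$. In the GOE of Lemma \ref{dec}, an eigenvalue at $x$ has an
even label exactly when an odd number of the other $2N$ eigenvalues exceed $x$. This is the case exactly when their characteristic
polynomial is negative at $x$. So $\phi$ is given by the formula \eqref{rho} for this GOE, with $|P|$ replaced by
$\frac12(|P|-P)$:
\[
 \phi(x)=\frac{(2N+1)Z_{2N}}{2Z_{2N+1}}\Big(e^{-x^2/4}\av{|P(x)|}_{2N}-e^{-x^2/4}\av{P(x)}_{2N}\Big),
\]
where the averages and constants are those for $\kappa=\frac12$. The first term is half the density of the GOE with $2N+1$
eigenvalues, so by \eqref{TH} it is annihilated by $\cT_a\cH_a$. The second term is annihilated already by $\cH_a$. Indeed,
\eqref{ibp} with $F=1$ gives $\av{R}_{2N}=0$, and \eqref{conj} applies. Hence $\cT_a\cH_a\phi=0$.

Multiplying the $y_j$ by $\sqrt{g/(2N)}$ turns \eqref{even} into \eqref{pdf} with $\kappa=2$, so we apply Lemma
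\ref{transfer} with $\epsilon=g/(2N)$. The operator $\cD_{a,\epsilon}$ is the one in \eqref{GSEode}. We have
$\phi_{2p}=2^pm_{2p}(N,2)$, and in particular $\phi_0=N$ and $\phi_2=2N^2-N$ by \eqref{m2}. Thus
$\epsilon(4\phi_2-3a\phi_0)=-8Ng-5g$. The moments are again given by \eqref{rec1} and \eqref{rec2}; see the Appendix.
\end{proof}

\section{Appendix. Low order moments}

For the GOE take $a=4N-2$, $\phi_0=N$ and $\phi_2=N^2+N$ in Lemma \ref{transfer}. With $v=N(N-1)$ and $b=2N-1$, so that
$b^2=4v+1$, equation \eqref{rec1} gives $s_0=3v$. Then \eqref{rec2} gives
\[
 s_2=bv,\quad s_4=3v(v+1),\quad s_6=3bv(v+3),\quad s_8=7v(2v^2+14v+9),\quad s_{10}=9bv(2v^2+26v+45).
\]
Returning to \eqref{rec1}, we find that the moments $m_{2p}(N,\frac12)$ are
\begin{equation}\label{table}
\begin{aligned}
 m_0&=N,\qquad m_2=N^2+N,\qquad m_4=2N^3+5N^2+5N,\\
 m_6&=5N^4+22N^3+52N^2+41N,\\
 m_8&=14N^5+93N^4+374N^3+690N^2+509N,\\
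 m_{10}&=42N^6+386N^5+2290N^4+7150N^3+12143N^2+8229N,\\
 m_{12}&=132N^7+1586N^6+12798N^5+58760N^4+167148N^3+258479N^2+166377N .
\end{aligned}
\end{equation}
The recurrences show that each $m_{2p}(N,\frac12)$ is a polynomial in $N$. They are also invariant under
\[
 (a,\phi_{2p},s_{2p})\mapsto\big(-a,\ \tfrac12(-1)^{p+1}\phi_{2p},\ \tfrac12(-1)^ps_{2p}\big).
\]
Applied to the GOE data $(a,\phi_0,\phi_2)$ with $N$ replaced by $-2N$, this map produces $(8N+2,\,N,\,2N^2-N)$, which
are the GSE data. Therefore, for all $p\ge0$,
\begin{equation}\label{dual}
 m_{2p}(N,2)=(-1)^{p+1}2^{-p-1}\,m_{2p}(-2N,\tfrac12).
\end{equation}
This recovers the duality of Mulase and Waldron \cite{MW} for these moments. The values \eqref{table}, and those obtained from them by
\eqref{dual}, agree with the lists in \cite[\S4.2, \S4.3]{WF}.

\begin{thebibliography}{99}

\bibitem{AFNM} M.~Adler, P.J.~Forrester, T.~Nagao and P.~van Moerbeke,
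\emph{Classical skew orthogonal polynomials and random matrices}, J. Stat. Phys. \textbf{99} (2000), 141--170.

\bibitem{Ao} K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals},
SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{Be} O.~Bernardi, \emph{An analogue of the Harer--Zagier formula for unicellular maps on general surfaces},
Adv. in Appl. Math. \textbf{48} (2012), 164--180.

\bibitem{BCD} V.~Bonzom, G.~Chapuy and M.~Do{\l}\c{e}ga, \emph{Enumeration of non-oriented maps via integrability},
Algebr. Comb. \textbf{5} (2022), 1363--1390.

\bibitem{BKL} P.~Breiding, K.~Kozhasov and A.~Lerario,
\emph{On the geometry of the set of symmetric matrices with repeated eigenvalues},
Arnold Math. J. \textbf{4} (2018), 423--443.

\bibitem{FRS} P.J.~Forrester, A.A.~Rahman and B.-J.~Shen,
\emph{Edge density expansions for the classical Gaussian and Laguerre ensembles}, arXiv:2603.22974.

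\bibitem{FR} P.J.~Forrester and E.M.~Rains,
\emph{Inter-relationships between orthogonal, unitary and symplectic matrix ensembles},
in Random Matrix Models and Their Applications, MSRI Publ. \textbf{40}, Cambridge Univ. Press, 2001, 171--207.

\bibitem{GT} F.~G\"otze and A.~Tikhomirov, \emph{The rate of convergence for spectra of GUE and LUE matrix ensembles},
Cent. Eur. J. Math. \textbf{3} (2005), 666--704.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{Asymptotic expansions for the Gaussian unitary ensemble},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{15} (2012), 1250003.

\bibitem{HZ} J.~Harer and D.~Zagier, \emph{The Euler characteristic of the moduli space of curves},
Invent. Math. \textbf{85} (1986), 457--485.

\bibitem{Ka} J.~Kaneko, \emph{Selberg integrals and hypergeometric functions associated with Jack polynomials},
SIAM J. Math. Anal. \textbf{24} (1993), 1086--1110.

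\bibitem{LM} G.P.~Lawes and N.H.~March, \emph{Exact local density method for linear harmonic oscillator},
J. Chem. Phys. \textbf{71} (1979), 1007--1009.

\bibitem{Le} M.~Ledoux, \emph{A recursion formula for the moments of the Gaussian orthogonal ensemble},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 754--769.

\bibitem{MD} M.L.~Mehta and F.J.~Dyson, \emph{Statistical theory of the energy levels of complex systems. V},
J. Math. Phys. \textbf{4} (1963), 713--719.

\bibitem{MW} M.~Mulase and A.~Waldron,
\emph{Duality of orthogonal and symplectic matrix integrals and quaternionic Feynman graphs},
Comm. Math. Phys. \textbf{240} (2003), 553--586.

\bibitem{Na} Y.~Naprienko, \emph{A convergent $1/n$-expansion for GSE and GOE}, arXiv:1801.02359.

\bibitem{RF} A.A.~Rahman and P.J.~Forrester,
\emph{Linear differential equations for the resolvents of the classical matrix ensembles},
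Random Matrices Theory Appl. \textbf{10} (2021), 2250003; arXiv:1908.04963.

\bibitem{WF} N.S.~Witte and P.J.~Forrester,
\emph{Moments of the Gaussian $\beta$ ensembles and the large-$N$ expansion of the densities},
J. Math. Phys. \textbf{55} (2014), 083302; arXiv:1310.8498.

\end{thebibliography}

\end{document}
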